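# All representations of an EMV-algebra as a maximal ideal of an MV-algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Basic Representation Theorem of Dvurečenskij and Zahiri embeds an EMV-algebra $M$ without top element as a maximal ideal of an MV-algebra $N$ with $N/M\cong\{0,1\}$. We classify all MV-algebras containing $M$ as a maximal ideal, for every weak EMV-algebra $M$ and every simple quotient. Under a countability hypothesis, which cannot be dropped, the possible quotients are described by explicit arithmetic conditions. In particular, a countable EMV-algebra has either finitely many or exactly $2^{2^{\aleph_0}}$ such representations.

## 1. Introduction and results

### Previous results

Dvurečenskij and Zahiri [7, Theorem 5.21] proved that an EMV-algebra $M$ without top element is a maximal ideal of an MV-algebra $N_0=M\cup M'$, where $M'$ is the set of complements. They extended this to the variety of weak EMV-algebras, or *wEMV-algebras* [8], and to noncommutative versions [9]. In the order-dual language of Wajsberg hoops, $N_0$ is the MV-closure of Abad, Castaño and Díaz Varela [1]. Giustarini [11] gives a recent analogue for other varieties of hoops.

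For wEMV-algebras, these results give existence and uniqueness of the representation with two-element quotient. We treat every possible quotient. We use the existence of $N_0$ as an input, and we work only with commutative algebras.

By [8], wEMV-algebras are, up to isomorphism, the proper ideals of MV-algebras, with the operations $\vee,\wedge,\oplus,\ominus,0$. (If $M$ has a top element, use $M\times\{0,1\}$.) The reader may take this as the definition. EMV-algebras are those in which every element lies below an idempotent.

Fix a wEMV-algebra $M$. A **representation** of $M$ is an MV-algebra $N$ containing $M$, with its operations, as a maximal ideal. Two representations are **equivalent** if some isomorphism between them fixes $M$ pointwise. We always count representations up to equivalence.

The simple algebra $N/M$ is isomorphic to $H\cap[0,1]$ for a unique group $\mathbb Z\subseteq H\subseteq\mathbb R$, the **residue group**. Throughout, $H$ denotes a group between $\mathbb Z$ and $\mathbb R$. Let $\operatorname{Rep}_H(M)$ be the set of classes with residue group $H$. We say that $H$ **occurs** if this set is nonempty. The known theorem says that $|\operatorname{Rep}_{\mathbb Z}(M)|=1$.

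### The invariants

All groups are abelian, and $\operatorname{Ext}$ means $\operatorname{Ext}^1_{\mathbb Z}$. By Mundici's theorem, $N_0=\Gamma(G_0,u)$ is the interval $[0,u]$ of an $\ell$-group $G_0$ with strong unit $u$. Let $\pi_0:G_0\to\mathbb Z$ correspond to $N_0\to N_0/M$, and put $K=\ker\pi_0$. Thus $M=K\cap[0,u]$.

For $a\in M$, let $J_a$ be the $\ell$-ideal of $G_0$ generated by $u-a$. These ideals decrease as $a$ increases. Form the $\ell$-group
$$\widehat G=\varprojlim_{a\in M}G_0/J_a,$$
with canonical map $\rho:G_0\to\widehat G$. We write $z_a$ for the $a$-coordinate of $z\in\widehat G$.

Let $X$ be the space of $\ell$-homomorphisms $s:G_0\to\mathbb R$ with $s(u)=1$ and $s\ne\pi_0$, under pointwise convergence. For EMV-algebras these correspond to the state-morphisms of [7]. Put $X_a=\{s\in X:s(a)=1\}$. Each $s\in X$ lies in some $X_a$ (see §2). It therefore factors through $G_0/J_a$ and defines an $\ell$-homomorphism $s:\widehat G\to\mathbb R$.

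Let $C$ be the group of pairs $(z,t)\in\widehat G\times\mathbb R$ such that $z$ tends to $t$ at infinity:
$$\forall\varepsilon>0\ \ \exists a\in M\ \ \forall s\in X\setminus X_a:\quad |s(z)-t|<\varepsilon .$$
The map $\varphi_0=(\rho,\pi_0)$ takes values in $C$ (Lemma 6). Define
$$C_0=\{z:(z,0)\in C\},\qquad D=C_0/\rho(K),\qquad A=K\cap\ker\rho,$$
and let $\Lambda\subseteq\mathbb R$ be the second projection of $C$. There is an exact sequence
$$0\to D\to C/\varphi_0(G_0)\to\Lambda/\mathbb Z\to0. \tag{1}$$
For $H\subseteq\Lambda$, let $\omega_H\in\operatorname{Ext}(H/\mathbb Z,D)$ be the class of its restriction to $H/\mathbb Z$.

### New results

**Theorem 1 (classification).** *Let $M$ be any wEMV-algebra. A group $H$ occurs if and only if $H\subseteq\Lambda$ and $\omega_H=0$. In that case there is a bijection*
$$\operatorname{Rep}_H(M)\ \cong\ \operatorname{Hom}(H/\mathbb Z,D)\times\operatorname{Ext}(H/\mathbb Z,A).$$

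To make the existence criterion explicit, define for integers $d,n\ge1$
$$X(d)=\{s\in X:s(G_0)\subseteq\tfrac1d\mathbb Z\},\qquad \Delta=\{d:X(d)\text{ is not compact}\},$$
$$R_n=\{k+nK\in K/nK:\ u+k\in nG_0+J_a\text{ for all }a\in M\}.$$
For $n\mid m$, reduction maps $R_m$ to $R_n$.

**Theorem 2 (the possible quotients).** *Let $M$ be a wEMV-algebra.*

1. *If $H\subseteq\mathbb Q$, then $\operatorname{Rep}_H(M)\cong\varprojlim_{1/n\in H}R_n$.*
2. *Suppose $X$ is $\sigma$-compact, as it is when $M$ is countable. Then $\Lambda=\mathbb R$ if $\Delta=\emptyset$, and $\Lambda=\frac1{\gcd\Delta}\mathbb Z$ otherwise. Moreover, $H$ occurs if and only if $H\subseteq\Lambda$ and $H\cap\mathbb Q$ occurs.*

For an EMV-algebra $M$, let $B$ be the set of $t\in\mathbb Q$ with the following property: there is an idempotent $e\in M$ such that $tf\in K$ for every idempotent $f\in M$ with $f\wedge e=0$. Here $tf$ is computed in $\mathbb Q\otimes K$. Clearly $B$ is a group containing $\mathbb Z$. Write $\mathfrak c=2^{\aleph_0}$.

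**Theorem 3 (exact enumeration).** *Let $M$ be an EMV-algebra with $X$ $\sigma$-compact.*

1. *If $\Delta\neq\emptyset$, then $B=\frac1m\mathbb Z$ for some $m\ge1$. There is exactly one representation with residue group $\frac1n\mathbb Z$ for each $n\mid m$, and there are no others.*
2. *If $\Delta=\emptyset$, then $H$ occurs if and only if $H\cap\mathbb Q\subseteq B$. If $M$ is also countable and has no top element, then for each such $H$,*
$$|\operatorname{Rep}_H(M)|=\mathfrak c^{\,r},\qquad r=\operatorname{rank}\bigl(H/(H\cap\mathbb Q)\bigr).$$

**Corollary 4.** *A countable wEMV-algebra has exactly $2^{\mathfrak c}$ representations if $\Delta=\emptyset$. Otherwise it has at most countably many, and finitely many if it is an EMV-algebra. The representation $N_0$ is the only one if and only if $\Delta\ne\emptyset$ and $R_p=\emptyset$ for every prime $p\mid\gcd\Delta$.*

### Related methods

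The groups $\widehat G$ and $D$ are modelled on the multiplier and corona algebras in Busby's extension theory [3]. Teller [13] described extensions of $\ell$-groups by factor sets and families of subsets. Goodearl and Handelman [12] studied extensions of dimension groups. The role of denominators in approximation by elements of $\ell$-groups is familiar from [2] and the work of Goodearl and Handelman discussed there. We use standard facts on $\ell$-groups [6] and on Ext [10].

## 2. Preliminaries

### Passing to groups

We use Mundici's theorem in the following form [4, Chapter 7]. The functor $\Gamma$ is an equivalence from $\ell$-groups with strong unit to MV-algebras. Intersection with $[0,u]$ is an isomorphism between the ideal lattices, and $\Gamma$ commutes with quotients.

In any representation $N$, the disjoint union $M\cup M'$ is a subalgebra whose operations are determined by $M$:
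$$x\oplus y'=(y\ominus x)',\qquad x'\oplus y'=\bigl(x\ominus((x\oplus y)\ominus y)\bigr)'.$$
So $N$ contains $N_0$ canonically. Write $N=\Gamma(G,u)$. The induced map $G_0\to G$ is injective, since its kernel meets $[0,u]$ trivially. By Riesz decomposition, the $\ell$-ideal corresponding to $M$ is the subgroup generated by $M$, in both $G_0$ and $G$. Hence it is $K$ in both.

Representations with residue group $H$ therefore correspond to **$H$-extensions**. These are $\ell$-groups $G$ with strong unit $u$ that contain $G_0$ as an $\ell$-subgroup and have an $\ell$-homomorphism $\pi:G\to\mathbb R$ with
$$\pi(u)=1,\qquad\ker\pi=K,\qquad\pi(G)=H.$$
By Hölder's theorem $\pi$ is unique. Equivalence means $\ell$-isomorphism fixing $G_0$ pointwise.

### Two facts about $X$

**(F1)** *Each $X_a$ is compact, and each compact subset of $X$ lies in some $X_a$. If $s\notin X_{a\oplus a}$, then $s(a)<1/2$.*

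Indeed, $X_a$ is closed in the compact space of all unital $\ell$-homomorphisms $G_0\to\mathbb R$. Since $G_0=K+\mathbb Zu$, each $s\in X$ is positive on some $a\in M$. So $s\in X_{na\wedge u}$ for large $n$. The last assertion follows from $a\oplus a=2a\wedge u$. It shows that $X_a$ lies in the interior of $X_{a\oplus a}$. Thus the interiors of the sets $X_a$ form a directed open cover of $X$.

Next, $G_0/J_a$ is a subdirect product of the nonzero totally ordered quotients $G_0/P$ with $P\supseteq J_a$. Each has a unique unital $\ell$-homomorphism to $\mathbb R$, which gives a point $s_P\in X_a$. An element on which $s_P$ is strictly positive is strictly positive in $G_0/P$.

**(F2)** *If $X_a\subseteq X_b$, then $J_{b\oplus b}\subseteq J_a$.*

Indeed, $s_P(u-2b)=-1$ for every such $P$. So $u-(b\oplus b)=(u-2b)^+$ belongs to every such $P$.

## 3. Proof of Theorem 1

The main step is to remove the lattice order from the classification problem. Put
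$$O=\{x\in K:\ |x|\wedge(u-a)=0\text{ for some }a\in M\}.$$
This is a directed union of $\ell$-ideals, hence an $\ell$-ideal. If $|x|\wedge(u-a)=0$ and $x\in J_a$, then $x=0$. Therefore $\rho$ is injective on $O$.

**Lemma 5.** *If $(z,t)\in C$ and $t<0$, then $z^+=\rho(x)$ for some $x\in O^+$.*

*Proof.* Choose $a\in M$ such that $s(z)<0$ for $s\notin X_a$. Put $b=a\oplus a$ and $e=(2a-u)^+$. Then $0\le e\le a$, and $e$ is disjoint from $u-b=(u-2a)^+$. So $e\in O$.

Choose $g\in G_0$ representing $z_b$, and $n\geq1$ with $g^+\le(n-1)u$. Set $x=g^+\wedge ne\in O^+$.

It suffices to compare $x$ and $z^+$ in each nonzero totally ordered quotient $G_0/P$ with $P\supseteq J_c$ and $c\ge b$. Work in such a quotient, and put $s=s_P$. If $e>0$ there, then $u-b=0$ there, so $J_b\subseteq P$ and $z=g$ there.

If $s(a)=1$, then $s(e)=1$. Hence $e>0$ and $ne>g^+$, so $x=g^+=z^+$.

If $s(a)<1$, then $s(z)<0$, so $z^+=0$. Either $e=0$, or $e>0$ and $g^+=z^+=0$. In both cases $x=0$. ∎

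**Lemma 6.** *Let $G$ be an $H$-extension; $G=G_0$ is allowed. Then $\rho$ extends uniquely to an $\ell$-homomorphism $\psi:G\to\widehat G$. The map $(\psi,\pi)$ takes values in $C$, and*
$$G^+=K^+\cup\{g:\pi(g)>0,\ \psi(g)\ge0\}. \tag{2}$$

*Proof.* Let $J_a^G$ be the $\ell$-ideal of $G$ generated by $u-a$. Then $J_a^G\cap G_0=J_a$. The $\ell$-ideal $K+J_a^G$ contains $u$, so it equals $G$. Hence the natural maps $G_0/J_a\to G/J_a^G$ are isomorphisms. They are compatible as $a$ varies, and their inverses define $\psi$. The $a$-coordinate of any $\ell$-homomorphic extension of $\rho$ kills $J_a^G$ and is prescribed on $K$. This gives uniqueness.

Let $g\in G$, and take integers $p$ and $q\ge1$ with $p/q>\pi(g)$. Then $a=(qg-pu)^+\wedge u$ belongs to $M$. For $s\notin X_a$ we get $s(\psi(g))<(p+1)/q$. This bound can be made arbitrarily close to $\pi(g)$. Applying the same argument to $-g$ gives $(\psi(g),\pi(g))\in C$.

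The inclusion $\subseteq$ in (2) is clear. Conversely, suppose $\pi(g)>0$ and $\psi(g)\ge0$. Choose $n$ with $n\pi(g)\ge1$, and put $a=(u-ng^+)^+\in M$. The element $g^-=(-g)^+\in K$ is disjoint from $u-a=u\wedge ng^+$. So $g^-\in O$. Since $\rho(g^-)=\psi(g)^-=0$, we obtain $g^-=0$. ∎

An **$H$-datum** is an unordered group $G\supseteq G_0$ with a homomorphism $\varphi=(\psi,\pi):G\to C$ that extends $\varphi_0$ and satisfies $\ker\pi=K$ and $\pi(G)=H$. Isomorphisms of data fix $G_0$ pointwise and commute with $\varphi$. For every datum, $\ker\varphi=A$ and $\pi^{-1}(\mathbb Z)=G_0$.

**Proposition 7.** *Lemma 6 induces a bijection between $\operatorname{Rep}_H(M)$ and the isomorphism classes of $H$-data.*

*Proof.* Given a datum, define $G^+$ by (2). This set is closed under addition and meets its negative only in $0$. It thus defines a partial order, for which $\psi$ and $\pi$ are monotone. By Lemma 6 applied to $G_0$, it induces the original order on $G_0$.

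We show that $g\vee0$ exists for every $g\in G$. Note that any upper bound $h$ of $g$ and $0$ satisfies $\psi(h)\ge\psi(g)^+$.

*Case $\pi(g)=0$.* Let $x$ be the positive part of $g$ in $K$. It is an upper bound, and it lies below every upper bound in $K$. Any other upper bound $h$ has $\pi(h)>0$, so $h\ge x$ by (2).

*Case $\pi(g)<0$.* By Lemma 5, choose $x\in O^+$ with $\rho(x)=\psi(g)^+$. By (2), $x$ is an upper bound, and it lies below every upper bound $h$ with $\pi(h)>0$. If $h\in K^+$ is an upper bound, compute $(x-h)^+$ in $K$. It lies between $0$ and $x$, hence in $O$, and $\rho$ kills it. Thus $x\le h$.

*Case $\pi(g)>0$.* By translation, $g\vee0=g+((-g)\vee0)$.

So $G$ is an $\ell$-group. In all three cases $\psi$ and $\pi$ preserve the positive part, and the positive part of an element of $G_0$ lies in $G_0$. Hence $\psi$ and $\pi$ are $\ell$-homomorphisms and $G_0$ is an $\ell$-subgroup.

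For an integer $n>\pi(g)$, the element $(g-nu)^+$ lies in $K$, so it is bounded by a multiple of $u$. Thus $u$ is a strong unit and $G$ is an $H$-extension.

The uniqueness of $\pi$ and $\psi$, together with (2), shows that the two constructions are mutually inverse and respect isomorphisms. ∎

*Proof of Theorem 1.* Put $V=H/\mathbb Z$. If an $H$-datum exists, then $H\subseteq\Lambda$. Also, $\varphi$ induces a homomorphism
$$\sigma:V\cong G/G_0\to C/\varphi_0(G_0),$$
which is a section of (1) over $V$. Such sections exist exactly when $\omega_H=0$. When they exist, subtracting a fixed one identifies them with $\operatorname{Hom}(V,D)$.

It remains to show that, for each section $\sigma$, the classes of data inducing $\sigma$ are in bijection with $\operatorname{Ext}(V,A)$.

Write $V=F/F_1$ with $F$, and hence $F_1$, free. Lift the composite $F\to V\xrightarrow{\sigma}C/\varphi_0(G_0)$ to a homomorphism $\lambda:F\to C$. Then $\lambda(F_1)\subseteq\varphi_0(G_0)$. Since $F_1$ is free, there are homomorphisms $\mu:F_1\to G_0$ with $\varphi_0\mu=\lambda|_{F_1}$. They form a coset of $\operatorname{Hom}(F_1,A)$. For each such $\mu$, put
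$$G_\mu=(G_0\oplus F)/\{(\mu(f),-f):f\in F_1\},\qquad \varphi[g,f]=\varphi_0(g)+\lambda(f).$$
The group $G_0$ embeds in $G_\mu$ with quotient $V$, and $\pi$ induces the inclusion $V\to\mathbb R/\mathbb Z$. So $G_\mu$ is an $H$-datum inducing $\sigma$.

Conversely, let $G$ be a datum inducing $\sigma$. Then $\varphi(G)$ is the full preimage of $\sigma(V)$ in $C$. So $\lambda$ lifts to $\tilde\lambda:F\to G$. Its restriction $\mu$ to $F_1$ takes values in $\pi^{-1}(\mathbb Z)=G_0$. The map $[g,f]\mapsto g+\tilde\lambda(f)$ commutes with $\varphi$ and induces the identity on $G_0$ and on $V$. It is therefore an isomorphism $G_\mu\to G$.

Finally, an isomorphism $G_\mu\to G_\nu$ must have the form $[g,f]\mapsto[g+\beta(f),f]$ with $\beta\in\operatorname{Hom}(F,A)$, because $\ker\varphi=A$. This formula defines an isomorphism exactly when $\beta|_{F_1}=\mu-\nu$. The classes inducing $\sigma$ are thus parametrized by
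$$\operatorname{coker}\bigl(\operatorname{Hom}(F,A)\to\operatorname{Hom}(F_1,A)\bigr)=\operatorname{Ext}(V,A).\qquad∎$$

## 4. Proof of Theorem 2

### Rational residue groups

Let $H\subseteq\mathbb Q$. It is the directed union of the groups $\frac1n\mathbb Z$ that it contains.

Given an $H$-datum $G$ and $1/n\in H$, choose $g_n$ with $\pi(g_n)=1/n$. Put $k_n=ng_n-u\in K$. The cosets $k_n+nK$ are independent of the choices and compatible under reduction. They lie in $R_n$, since $\rho(u+k_n)=n\psi(g_n)$.

The group $G$ is torsion-free and $G/G_0$ is torsion. So $G$ embeds uniquely over $G_0$ in $\mathbb Q\otimes G_0$, with image
$$\bigcup_{1/n\in H}\Bigl(K+\mathbb Z\,\frac{u+k_n}{n}\Bigr). \tag{3}$$
Since $C$ is torsion-free, $\varphi$ is determined by $\varphi_0$. The cosets therefore determine the datum.

Conversely, take a compatible family of cosets $k_n+nK\in R_n$. Then (3) is a directed union of groups containing $G_0$. The element $u+k_n$ is divisible by $n$ in each $G_0/J_a$. Division is unique there, so $\rho(u+k_n)$ is divisible by $n$ in $\widehat G$. Moreover, $(\rho(u+k_n)/n,\,1/n)\in C$. Hence the $\mathbb Q$-linear extension of $\varphi_0$ maps (3) into $C$. This makes (3) an $H$-datum with the given cosets, and proves part 1.

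### An exhaustion of $X$

Assume now that $X$ is $\sigma$-compact. By (F1), choose $b_1,b_2,\ldots\in M$ such that, with $Y_n=X_{b_n}$,
$$b_{n+1}\ge b_n\oplus b_n,\qquad X=\bigcup_nY_n,\qquad X(d)\subseteq Y_n\ \text{ whenever }d\le n,\ d\notin\Delta.$$
The interiors of the $Y_n$ cover $X$, so every $X_a$ lies in some $Y_n$. By (F2), $J_{b_n}\subseteq J_a$ for all large $n$.

Suppose that each $w_n\in\widehat G$ has $b_n$-coordinate zero. Then, in any fixed coordinate, only finitely many $w_n$ are nonzero. So $\sum_nw_n$ and $\bigvee_nw_n$ are defined coordinatewise, and every $s\in X$ preserves this sum and this join.

**Lemma 8.** *We have $\Lambda=\bigcap_{d\in\Delta}\frac1d\mathbb Z$, where the empty intersection is $\mathbb R$.*

*Proof.* If $d\in\Delta$, the closed set $X(d)$ lies in no $X_a$. Every $s\in X(d)$ maps $\widehat G$ into $\frac1d\mathbb Z$. So $(z,t)\in C$ forces $t\in\frac1d\mathbb Z$.

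Conversely, let $t$ lie in the intersection. Since $\mathbb Z\subseteq\Lambda$, we may assume $t>0$.

If $s\notin Y_n$, then $s(G_0)$ meets $(t-1/n,\,t+1/n)$. This is clear if $s(G_0)$ is dense or equals $\frac1d\mathbb Z$ with $d>n$. If it equals $\frac1d\mathbb Z$ with $d\le n$, then $d\in\Delta$ by the choice of $Y_n$, so $t\in s(G_0)$.

Put
$$L_n=\{s\in Y_{n+2}:s(b_n)\le1/2\}.$$
This set is compact, is disjoint from $Y_n$, and contains $Y_{n+2}\setminus Y_{n+1}$. For $s_0\in L_n$, choose $g\in G_0$ and integers $p$ and $q\geq1$ with
$$t-1/n<s_0(g)<p/q<t+1/n.$$
For a positive integer $j$, put
$$h=g^+\wedge j\bigl((pu-qg)^+\wedge(u-b_n)\wedge(2b_{n+2}-u)^+\bigr).$$
Then
$$0\le h\in J_{b_n},\qquad s(h)<t+1/n\ \text{ for all }s\in X,\qquad s(h)=0\ \text{ for }s\notin Y_{n+3}. \tag{4}$$
The three terms in the large parentheses have strictly positive values at $s_0$. So for large $j$ we have $s(h)>t-1/n$ on a neighbourhood of $s_0$.

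By compactness, a finite join $h_n$ of such elements satisfies (4) and has $s(h_n)>t-1/n$ throughout $L_n$. If $L_n$ is empty, take $h_n=0$.

Let $z=\bigvee_n\rho(h_n)$, and suppose $s\notin Y_{m+3}$. Then $s(h_n)=0$ for $n\le m$, so $s(z)\le t+1/m$. Also $s\in L_n$ for some $n>m$, so $s(z)\ge t-1/m$. Hence $(z,t)\in C$. ∎

**Lemma 9.** *We have $\operatorname{Ext}(T,D)=0$ for every torsion-free group $T$.*

*Proof.* We first show that classes in $D$ have small representatives. Precisely, given $z\in C_0$, $a\in M$ and $\varepsilon>0$, there is $w\in z+\rho(K)$ with $w_a=0$ and $|s(w)|\le\varepsilon$ for all $s\in X$.

Treating $z^+$ and $z^-$ separately, assume $z\ge0$. Choose $b\ge a$ with $s(z)<\varepsilon$ outside $X_b$, and put $w=z\wedge\rho(u-b)$. Then $w_b=0$, and $0\le s(w)\le\varepsilon$ for all $s$. Since $(z-\rho(u-b),-1)\in C$, Lemma 5 gives
$$z-w=(z-\rho(u-b))^+\in\rho(K).$$

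Now take any sequence $d_1,d_2,\ldots\in D$. Choose representatives $w_k\in C_0$ with $b_k$-coordinate zero and $|s(w_k)|\le2^{-k}/k!$ for all $s$. Define
$$x_n=\sum_{k\ge n}\frac{k!}{n!}\,w_k\in\widehat G.$$
The corresponding series of functions on $X$ converges uniformly, and each term tends to $0$ at infinity. So $x_n\in C_0$. Moreover, $x_n-(n+1)x_{n+1}=w_n$. Thus the map
$$D^{\mathbb N}\to D^{\mathbb N},\qquad(\xi_n)_n\mapsto(\xi_n-(n+1)\xi_{n+1})_n$$
is surjective. By the standard free presentation of $\mathbb Q$ on the generators $1/n!$, its cokernel is $\operatorname{Ext}(\mathbb Q,D)$. So this group vanishes.

Finally, $T$ embeds in a direct sum of copies of $\mathbb Q$. Hence $\operatorname{Ext}(T,D)$ is a quotient of a product of copies of $\operatorname{Ext}(\mathbb Q,D)=0$. ∎

Lemma 8 gives the stated value of $\Lambda$. Let $H\subseteq\Lambda$. The group $H/(H\cap\mathbb Q)$ is torsion-free. By Lemma 9 and the long exact sequence, the restriction map
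$$\operatorname{Ext}(H/\mathbb Z,D)\to\operatorname{Ext}((H\cap\mathbb Q)/\mathbb Z,D)$$
is injective. It sends $\omega_H$ to $\omega_{H\cap\mathbb Q}$. Theorem 1 now completes the proof of Theorem 2. ∎

## 5. Proofs of Theorem 3 and Corollary 4

Let $M$ be an EMV-algebra. For an idempotent $e\in M$, let $I_e$ be the $\ell$-ideal generated by $e$. Since $e\wedge(u-e)=0$, we have $G_0=I_e\oplus J_e$. Also, $K$ is the directed union of the $I_e$. In particular, $A=0$. Projecting onto an $I_e$ that contains $k$ shows:
$$\text{if }k\in K\text{ and }k\in nG_0+J_a\text{ for all }a\in M,\text{ then }k\in nK. \tag{5}$$
It follows from (5) that $|R_n|\le1$. It also follows that $D$ is torsion-free: if $nz=\rho(k)$ with $k\in K$, then $k\in nK$, so $z\in\rho(K)$.

We claim that $R_n\ne\emptyset$ if and only if $1/n\in B$.

Suppose $k+nK\in R_n$, with $k\in I_e$. Let $f\in M$ be an idempotent disjoint from $e$. Projecting the relation $u+k\in nG_0+J_f$ onto $I_f$ gives $f\in nK$. So $1/n\in B$.

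Conversely, suppose $e$ witnesses $1/n\in B$. For every idempotent $a\ge e$ in $M$,
$$u-e=(a-e)+(u-a)\in nK+J_a.$$
These idempotents are cofinal in $M$, so $-e+nK\in R_n$. This proves the claim.

By Theorem 2(1), a group $H\subseteq\mathbb Q$ occurs exactly when $H\subseteq B$, and its representation is then unique. In particular $B\subseteq\Lambda$. Theorem 2(2) now gives part 1 of Theorem 3 and the existence statement in part 2.

For the count, let $M$ be countable without top element, let $\Delta=\emptyset$, and suppose $H$ occurs. Put $T=H/(H\cap\mathbb Q)$. Since $A=0$ and $D$ is torsion-free, Theorem 1 gives
$$|\operatorname{Rep}_H(M)|=|\operatorname{Hom}(T,D)|.$$

Choose cofinal idempotents $0=e_0<e_1<\cdots$, and put $f_n=e_n-e_{n-1}$. Then
$$K=\bigoplus_nI_{f_n},\qquad\widehat G=\prod_nI_{f_n},$$
and $X$ is the disjoint union of the nonempty sets $X_{f_n}$. Hence $|D|\le\mathfrak c$. A homomorphism $T\to D$ is determined by its values on a maximal independent subset, so $|\operatorname{Hom}(T,D)|\le\mathfrak c^r$.

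For the lower bound, use $\Lambda=\mathbb R$ to choose $(z,\alpha)\in C$ with $\alpha$ irrational. For each $j\ge1$, choose integers $p_j,q_j$ with
$$0<q_j\alpha-p_j<\frac1{j\cdot j!}.$$
Then choose $n_1<n_2<\cdots$ such that the $n_j$-th component $y_j$ of $q_jz-p_j\rho(u)$ satisfies $0<s(y_j)<1/(j\cdot j!)$ on $X_{f_{n_j}}$. In particular $y_j\neq0$.

For $S\subseteq\mathbb N$, let $w_S\in\widehat G$ have component $j!\,y_j$ at $n_j$ for $j\in S$, and $0$ elsewhere. Then $w_S\in C_0$. Deleting finitely many components shows that its class in $D$ is divisible by any given positive integer. Two such classes coincide only if the sets have finite symmetric difference, so there are $\mathfrak c$ distinct classes.

In a torsion-free group, the elements divisible by all positive integers form a $\mathbb Q$-vector space. So $D$ contains a $\mathbb Q$-vector space $W$ of cardinality $\mathfrak c$, and
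$$|\operatorname{Hom}(T,D)|\ge|\operatorname{Hom}(T,W)|=\mathfrak c^r.$$
This proves Theorem 3. ∎

*Proof of Corollary 4.* Let $M$ be a countable wEMV-algebra. Then $K$ is countable, so every $H$-extension has cardinality at most $\mathfrak c$. Hence there are at most $2^{\mathfrak c}$ representations.

Suppose $\Delta=\emptyset$. By Theorem 2, every $H$ with $H\cap\mathbb Q=\mathbb Z$ occurs. Fix a $\mathbb Q$-basis of $\mathbb R$ containing $1$. Its subsets containing $1$ generate $2^{\mathfrak c}$ distinct such groups.

Suppose $\Delta\ne\emptyset$. By Theorem 2, the representations correspond to the disjoint union of the countable sets $R_n$ with $n\mid\gcd\Delta$. For EMV-algebras this union is finite. The uniqueness criterion follows because $R_1$ is a singleton and $R_n$ maps to $R_p$ whenever $p\mid n$. ∎

## 6. Examples and sharpness

**Sums of finite chains.** Let $M=\bigoplus_{j\geq1}\Gamma(\frac1{d_j}\mathbb Z,1)$, the algebra of finitely supported sequences. Then $X=\mathbb N$ is discrete, $\Delta$ is empty exactly when $d_j\to\infty$, and
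$$B=\{t\in\mathbb Q:d_jt\in\mathbb Z\text{ for all but finitely many }j\}.$$
Theorem 3 gives the following.

- If $d_j=m$ for all $j$, the number of representations is the number of divisors of $m$. So every positive integer is attained.
- If $d_j=j!$, every simple MV-algebra is a quotient $N/M$. The quotient $[0,1]$ is attained in $2^{\mathfrak c}$ inequivalent ways.
- If $d_j$ is the $j$-th prime, $H$ occurs exactly when $H\cap\mathbb Q=\mathbb Z$.

**Positive cones.** Let $M=K^+$ with $\oplus=+$. Then $X=\emptyset$, $\widehat G=0$ and $A=K$. Theorem 1 gives $\operatorname{Rep}_H(M)\cong\operatorname{Ext}(H/\mathbb Z,K)$. This special case consists of the classical lexicographic extensions [5].

**$\sigma$-compactness cannot be dropped.** Let $\alpha$ be irrational, and put $H=\mathbb Z+\mathbb Q\alpha$. Since $\operatorname{Ext}(\mathbb Q,\mathbb Z)\ne0$, there is a nonsplit exact sequence
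$$0\to\mathbb Z\to L\xrightarrow{\theta}H\to0.$$
Order $L$ totally, first by $\theta$ and then by the order of the kernel. Choose $v$ with $\theta(v)=1$, and consider the EMV-algebra $M=\bigoplus_{i<\omega_1}\Gamma(L,v)$.

Here $K=\bigoplus_iL$, $\widehat G=\prod_iL$, and $X$ is the discrete space of maps $z\mapsto\theta(z_i)$. Since $H$ is dense, $\Delta=\emptyset$. If $(z,t)\in C$, then $\theta(z_i)=t$ for all but countably many $i$. Together with the constant families, this shows that $\Lambda=H\ne\mathbb R$.

Moreover, $H$ does not occur, although $H\subseteq\Lambda$ and $H\cap\mathbb Q=\mathbb Z$. Suppose there were an $H$-datum. For each $t\in H$, choose $g_t$ with $\pi(g_t)=t$, and put $z(t)=\psi(g_t)$. For fixed $t,t'\in H$, each of the equations
$$\theta(z(t)_i)=t,\qquad z(t+t')_i=z(t)_i+z(t')_i$$
fails for at most countably many $i$. Since $H$ is countable, some $i<\omega_1$ satisfies all of them. Then $t\mapsto z(t)_i$ splits $\theta$, a contradiction.

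Thus both conclusions of Theorem 2(2) can fail without $\sigma$-compactness. The obstruction $\omega_H$ in Theorem 1 can be nonzero even when $M$ is an EMV-algebra and $H/\mathbb Z$ is torsion-free.
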